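\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\title{A Short Proof of the Feng--Shcherbina--Tirozzi Bound\\ for the Capacity of the Hopfield Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the large deviation bound of Feng, Shcherbina
and Tirozzi for the effective fields of the Hopfield model with $\pm1$ patterns.
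It uses one exponential tilt, a bound on the atoms of a sum of nearly fair
signs, and the central limit theorem. The bound is obtained in a dual form,
which implies the original one. From this form, the existence of an energy
barrier near a stored pattern for all $\alpha\le0.113$ can be checked by hand
from two values of the normal distribution function.
\end{abstract}

\section{Introduction and Main Results}

The Hopfield model \cite{Hop} stores patterns
$\tilde\xi^1,\dots,\tilde\xi^{p+1}\in\{-1,1\}^N$, whose entries are independent
fair signs, in the energy function
\[
\cH(\sigma)=-\frac12\sum_{j\ne k}J_{jk}\sigma_j\sigma_k,\qquad
J_{jk}=\frac1N\sum_{\mu=1}^{p+1}\tilde\xi^\mu_j\tilde\xi^\mu_k,\qquad
\frac pN\to\alpha>0 .
\]
Reversing the spin $\sigma_k$ changes the energy by $2z_k$, where
$z_k=\sigma_k\sum_{j\ne k}J_{kj}\sigma_j$ is the \emph{effective field}.
The sequential dynamics reverses spins whose field is negative, so its fixed
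points are the configurations with all $z_k\ge0$. The capacity problem asks for
which $\alpha$ there is such a point near each pattern.

Replica calculations predict the threshold $0.138$ \cite{AGS}. Newman \cite{N}
proved that the patterns are surrounded by energy barriers for
$\alpha\le0.056$. Loukianova \cite{Lou94} and Talagrand \cite{Tal} raised this
value to $0.071$ and $0.08$. The value $0.113$ appears in Gardner's
nonrigorous count of metastable states \cite{Gar}, and it was reached rigorously
by Feng, Shcherbina and Tirozzi \cite{FST}. Larger values have since been
computed by Stojnic \cite{Sto} from random duality theory.

The core of \cite{FST} is a large deviation bound for the fields of a fixed
configuration. Its proof inverts an $N$-dimensional Fourier transform, replaces
products of cosines by Gaussians, and controls the remainders along shifted
contours. We know of no other proof. The recent method of McKenna and Wu
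\cite{MW} for related counting problems requires Gaussian fields with finitely
many common modes. Here we prove the bound by fixing the vector of overlaps,
which makes the fields decouple (Lemma~\ref{lem:dec} below).

Let $\Omega_n$ be the set of configurations at Hamming distance $n$ from
$\tilde\xi^1$. Condition on $\tilde\xi^1$, fix $\sigma\in\Omega_n$, and number
the sites so that $\sigma$ differs from $\tilde\xi^1$ at $k=1,\dots,n$.
The variables $\xi_k^\mu=\sigma_k\tilde\xi_k^{\mu+1}$, $\mu\le p$, are
independent fair signs. Put
\[
\xi_k=(\xi_k^1,\dots,\xi_k^p),\qquad M=\frac1N\sum_{k=1}^N\xi_k,\qquad
x_k=M\cdot\xi_k .
\]
Then $z_k=x_k-\frac{p+1}N\mp(1-\frac{2n}N)$, with the upper sign for $k\le n$.
The object of study is
\[
P_{N,n}(q,q')=\Prob\{z_k\ge q\ \text{for }k\le n,\quad z_k\ge q'\ \text{for }k>n\}.
\]
When $n/N\to\delta$, the two groups of sites have proportions $\delta_1,\delta_2$
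and the thresholds for $x_k$ tend to $a_1,a_2$, where
\[
\delta_1=\delta,\quad\delta_2=1-\delta,\quad s=1-2\delta,\qquad
a_1=\alpha+s+q,\quad a_2=\alpha-s+q' .
\]

To state the results, define
\[
H(y)=\frac1{\sqrt{2\pi}}\int_y^\infty e^{-t^2/2}dt,\qquad
A(y)=-\frac{H'(y)}{H(y)},\qquad
\kappa(u)=\sup_{y\in\mathbb R}\,[\log H(y)+uy]\quad(u\ge0).
\]
The Chernoff bound, the concavity of $\log H$, and the inequality $\log H\le0$
give, respectively,
\begin{equation}\label{kappa}
\kappa(u)\le\frac{u^2}2,\qquad \kappa(A(y))=\log H(y)+yA(y),\qquad
\kappa(\theta u)\le\theta\kappa(u)\quad(0<\theta\le1).
\end{equation}
For $b=(b_1,b_2)\in[0,\infty)^2$ write
\[
\bar b=\delta_1b_1+\delta_2b_2,\qquad
D(b)=\tfrac12-\bar b-\tfrac12\delta_1\delta_2(b_1-b_2)^2,
\]
and call $b$ \emph{admissible} if $D(b)\ge0$. Our rate function is
\begin{gather*}
\cR(\alpha,\delta,q,q')=\sup_{U>0}\ \inf_{b\ \text{admissible}}\cG(U,b),\\
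\cG(U,b)=\sum_{i=1}^2\delta_i\,[\kappa(b_iU)-b_ia_i]-\frac12(1-\bar b)^2U^2
+\alpha\log U-\frac\alpha2\log\alpha+\frac\alpha2 .
\end{gather*}
The function used in \cite{FST} is
\[
\cF_0^D(U,V)=\theta\sum_{i=1}^2\delta_i\log H(y_i)-UV+\frac{V^2}2+\alpha\log U,
\]
where
\begin{equation}\label{theta}
y_i=\frac{a_i}U-V,\qquad A_i=\frac{A(y_i)}U,\qquad
\theta=\min\Big\{1,\ \frac1{1-2D(A_1,A_2)}\Big\}.
\end{equation}

\begin{theorem}\label{thm:1}
Let $p/N\to\alpha>0$, $n/N\to\delta\in[0,1]$ and
$(q_N,q_N')\to(q,q')\in\mathbb R^2$ along some sequence $N\to\infty$. Then
\begin{equation}\label{main}
\limsup\frac1N\log P_{N,n}(q_N,q_N')\le\cR(\alpha,\delta,q,q')
\le\sup_{U>0}\inf_{V\in\mathbb R}\cF_0^D(U,V)-\frac\alpha2\log\alpha+\frac\alpha2 .
\end{equation}
\end{theorem}

The inequality between the outer terms is Theorem 1 of \cite{FST}. The next two
theorems are its applications. Put
$C^*(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$, so that
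$|\Omega_n|\le e^{NC^*(n/N)}$. By a union bound, $\Omega_{[\delta N]}$ contains
a fixed point with probability at most
$\exp\{N[C^*(\delta)+\cR(\alpha,\delta,0,0)+o(1)]\}$.

\begin{theorem}\label{thm:2}
As $\alpha\to0$, uniformly in $0\le\delta\le\alpha^3\log\alpha^{-1}$,
\[
\cR(\alpha,\delta,0,0)\le\delta\log H\Big(\frac s{\sqrt\alpha}\Big)
+(1-\delta)\log H\Big(-\frac s{\sqrt\alpha}\Big)
+O\big(\delta^2\alpha^{-3}+\alpha^{-2}e^{-1/\alpha}\big).
\]
\end{theorem}

\begin{remark}
Theorem 2 of \cite{FST} assumes $\delta\ll\alpha^3\log\alpha^{-1}$ and has the
error $o(\delta\log\alpha^{-1})+O(e^{-1/\alpha})$. Our estimate gives this
whenever $\delta\ge\alpha^{-2}e^{-1/\alpha}$, which includes the scale
$\sqrt\alpha\,e^{-1/(2\alpha)}$ of the retrieval error. For smaller $\delta$ we
do not remove the factor $\alpha^{-2}$. It appears to have been dropped in
\cite{FST} in the equation for the maximizing $U$.
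\end{remark}

\begin{theorem}\label{thm:3}
Let $0<\delta<1$ and suppose that
\begin{equation}\label{cond}
\cR(\alpha,\delta,q,-q)+C^*(\delta)<0\qquad\text{for every }q\ge0 .
\end{equation}
Then there are $\varepsilon,C>0$ such that, for large $N$, with probability at
least $1-e^{-CN}$ some $\sigma^0$ at distance less than $[\delta N]$ from
$\tilde\xi^1$ satisfies
\[
\min_{\sigma\in\Omega_{[\delta N]}}\cH(\sigma)-\cH(\sigma^0)>\varepsilon^2N .
\]
Condition \eqref{cond} holds with $\delta=0.007$ for every $0<\alpha\le0.113$.
\end{theorem}

\begin{remark}
By \eqref{main}, the hypothesis of Theorem 3 of \cite{FST} implies
\eqref{cond}, so that theorem follows. For $\alpha\le0.113$ we verify
\eqref{cond} directly, without using the numerical work of \cite{FST} or an
earlier bound for small $\alpha$. On the event in the theorem, a minimizer of
$\cH$ in the ball of radius $[\delta N]$ lies in its interior and is therefore
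a fixed point.
\end{remark}

Several ideas below are borrowed. From \cite{FST} we keep the separation of a
few large coordinates from the rest, their treatment by the concavity of
$\log H$, and the exchange of two spins on a Hamming sphere. A similar
separation is used for the free energy in \cite{ABC}. Conditioning on the
overlaps goes back, as far as we know, to Loukianova \cite{Lou97}. Combining a
tilt with a local estimate is classical in large deviation theory. Our
contribution is the observation that the local estimate, although it lives in
dimension $p\asymp N$, can be proved one pattern at a time, together with the
dual form $\cR$ and its use. No result of these papers is assumed.

Section 2 proves the three theorems. It states two lemmas and one proposition,
which are proved in Section 3.

\section{Proof of Main Results}

Throughout, $|\cdot|$ is the Euclidean norm and $Z$ is a standard Gaussian
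variable. Since $\cosh x\le e^{x^2/2}$, for $m\in\mathbb R^p$, $\lambda\in\mathbb R$,
and any sum $S$ of at most $N$ independent fair signs,
\begin{equation}\label{subg}
\E e^{\lambda m\cdot\xi_1}\le e^{\lambda^2|m|^2/2},\qquad
\E e^{S^2/(4N)}=\E e^{ZS/\sqrt{2N}}\le\E e^{Z^2/4}=\sqrt2 .
\end{equation}

The vector $M$ takes values in $\Lambda=\{-1,-1+\frac2N,\dots,1\}^p$. Call a
coordinate of $m\in\Lambda$ \emph{small} if $|m_\mu|\le N^{-1/4}$ and
\emph{large} otherwise. Write $m=m'+m''$, where $m'$ carries the small
coordinates and $m''$ the large ones. If $|m|\le B$, at most $B^2\sqrt N$
coordinates are large. In the two lemmas, $B$ and $L$ are fixed and the terms
$o(N)$ are uniform in $m$, $w_k$ and $u$.

\begin{lemma}\label{lem:dec}
Let $w_1,\dots,w_N$ be positive functions on $\mathbb R$ whose logarithms are
$L$-Lipschitz. For $m\in\Lambda$ with $|m|\le B$,
\[
\E\Big[\one_{\{M=m\}}\prod_{k=1}^Nw_k(m\cdot\xi_k)\Big]
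\le e^{o(N)}\Big(\frac2{\pi N}\Big)^{p/2}\prod_{k=1}^N\E\,w_k(m\cdot\xi_k).
\]
\end{lemma}

\begin{lemma}\label{lem:count}
The number $\cN(u)$ of $m\in\Lambda$ with $|m|\le B$ and $|m'|=u$ satisfies
\[
\Big(\frac2{\pi N}\Big)^{p/2}\cN(u)\le
e^{o(N)}\Big(\frac{eN}p\Big)^{p/2}\Big(u+\frac{2\sqrt p}N\Big)^p .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The event in question is $\cE=\{x_k\ge a_{N,k}\text{ for all }k\}$, where
$a_{N,k}$ takes one value for $k\le n$ and another for $k>n$, and these values
tend to $a_1$ and $a_2$. Let $\ell$ be the upper limit in \eqref{main}. To prove
the first inequality, assume $\ell>-\infty$ and pass to a subsequence along
which $\ell$ is a limit.

\emph{Step 1. Fixing the overlaps.}
By \eqref{subg}, $\Prob\{|M|>B\}\le2^{p/2}e^{-NB^2/4}$. Fix $B$ so that this is
at most $\Prob(\cE)/2$ for large $N$. Since $N^2|m'|^2$ is an integer, $|m'|$
takes at most $B^2N^2+1$ values on $\{|m|\le B\}$. Hence there is
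$m=m(N)\in\Lambda$ with $|m|\le B$ and
\begin{equation}\label{pigeon}
\Prob(\cE)\le2(B^2N^2+1)\,\cN(|m'|)\,\Prob(\cE\cap\{M=m\}).
\end{equation}
Along a further subsequence, $|m'|\to U$, $|m''|\to W$, and $m''\cdot\xi_1$
converges in law to some $Y$. By \eqref{subg} and Fatou's lemma,
$\E e^{\lambda Y}\le e^{\lambda^2W^2/2}$ for all real $\lambda$. The coordinates
of $m'$ tend to zero uniformly, so the Lindeberg central limit theorem gives
\[
m\cdot\xi_1\ \Longrightarrow\ X=UZ+Y,\qquad Z\text{ independent of }Y .
\]

\emph{Step 2. The tilt.}
Fix $t\in\mathbb R$ and $L>0$, and put $w_k(x)=\exp\{tx-L(a_{N,k}-x)_+\}$. Its
logarithm is $(|t|+L)$-Lipschitz. Since $\sum_kx_k=N|M|^2$, on the event
$\cE\cap\{M=m\}$ we have $\prod_kw_k(m\cdot\xi_k)=e^{tN|m|^2}$. Thus
\[
\Prob(\cE\cap\{M=m\})\le
e^{-tN|m|^2}\,\E\Big[\one_{\{M=m\}}\prod_kw_k(m\cdot\xi_k)\Big].
\]
Insert this in \eqref{pigeon} and apply the two lemmas. The variables
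$w_k(m\cdot\xi_k)$ are bounded in $L^2$ by \eqref{subg}, so their expectations
converge, and we obtain
\[
\ell\le\alpha\log U-\frac\alpha2\log\alpha+\frac\alpha2-t(U^2+W^2)
+\sum_i\delta_i\log\E\,e^{tX-L(a_i-X)_+}.
\]
In particular $U>0$. Now let $L\to\infty$. By dominated convergence, the last
expectation may be replaced by $\E[e^{tX}\one_{\{X\ge a_i\}}]$.

\emph{Step 3. One site.}
Let $b$ be admissible. Integrate over $Z$ and use
$H(y)\le\exp\{\kappa(b_iU)-b_iUy\}$:
\begin{align*}
\E[e^{tX}\one_{\{X\ge a_i\}}]
&=e^{t^2U^2/2}\,\E\Big[e^{tY}H\Big(\frac{a_i-Y}U-tU\Big)\Big]\\
&\le\exp\Big\{\kappa(b_iU)-b_ia_i+\Big(\frac{t^2}2+tb_i\Big)U^2
+\frac{(t+b_i)^2}2W^2\Big\}.
\end{align*}
Choose $t=1-\bar b$. In the resulting bound for $\ell$, the coefficients of
$U^2$ and $W^2$ are
\[
\frac{t^2}2+t\bar b-t=-\frac{(1-\bar b)^2}2,\qquad
\frac12\sum_i\delta_i(t+b_i)^2-t=-D(b)\le0 .
\]
Therefore $\ell\le\cG(U,b)$. As $U$ does not depend on $b$, this proves
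$\ell\le\cR$.

\emph{Step 4. The second inequality.}
Given any $U>0$ and $V$, take $b_i=\theta A_i$ with the notation \eqref{theta}.
This $b$ is admissible, because $\theta^2\le\theta$ implies
$1-2D(b)\le\theta\,(1-2D(A_1,A_2))\le1$. By \eqref{kappa},
\[
\kappa(b_iU)-b_ia_i\le\theta\log H(y_i)+b_iUy_i-b_ia_i=\theta\log H(y_i)-b_iUV .
\]
Also $-\bar bUV-\frac12(1-\bar b)^2U^2\le-UV+\frac12V^2$, since the difference
is $\frac12(V-(1-\bar b)U)^2$. Hence
$\cG(U,b)\le\cF_0^D(U,V)-\frac\alpha2\log\alpha+\frac\alpha2$.
\end{proof}

Both applications use the same type of test vector. Fix two real numbers
$y_1,y_2$, now independent of $U$, and put
\begin{equation}\label{test}
b_i=\frac{A(y_i)}U,\quad c_i=\delta_iA(y_i),\quad c=c_1+c_2,\quad
d=s(c_1-c_2),\quad K=\sum_i\delta_i\kappa(A(y_i)).
\end{equation}
This $b$ is admissible exactly when
\begin{equation}\label{adm}
2cU+\delta_1\delta_2\,(A(y_1)-A(y_2))^2\le U^2 .
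\end{equation}
For $q'=-q$ we have $\cG(U,b)=g(U)-q(c_1-c_2)/U$, where
\begin{equation}\label{g}
g(U)=K-\frac{d+c\alpha}U-\frac{(U-c)^2}2+\alpha\log\frac U{\sqrt\alpha}+\frac\alpha2,
\qquad g''(U)\le-1-\frac{2(d+c\alpha)}{U^3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $y_1=-y_2=s/\sqrt\alpha$ and let $T=\sum_i\delta_i\log H(y_i)$ be the main
term. The Gaussian tail asymptotics give $A(y_1)=O(\alpha^{-1/2})$,
$A(y_2)=O(e^{-1/(2\alpha)})$, $T=o(\alpha)$, and
\[
|d|\le c=O(\delta\alpha^{-1/2}+e^{-1/(2\alpha)})=o(\alpha^2).
\]
For $U\le\sqrt\alpha/2$ use $b=0$, for which
$\cG(U,0)\le\alpha(\frac38-\log2)<T$. For $U\ge\sqrt\alpha/2$, condition
\eqref{adm} holds and $g''\le-\frac12$. Since $K=T+d/\sqrt\alpha$, we have
$g(\sqrt\alpha)=T-c^2/2$ and $g'(\sqrt\alpha)=d/\alpha+2c$. Hence in this range
$g(U)\le T+(d/\alpha+2c)^2=T+O(c^2/\alpha^2)$, as claimed.
\end{proof}

The last assertion of Theorem \ref{thm:3} is contained in the following
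proposition.

\begin{proposition}\label{pro:num}
If $\delta=0.007$, $0<\alpha\le0.113$ and $q\ge0$, then
$\cR(\alpha,\delta,q,-q)+C^*(\delta)\le-6\cdot10^{-6}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We first dispose of large $q$. With $S_\mu=\sum_{k\le N}\xi_k^\mu$ and
$S_\mu'=\sum_{k\le n}\xi_k^\mu$,
\[
\sum_{k\le n}x_k=\frac1N\sum_\mu S_\mu S_\mu'
\le\frac1{2N}\sum_\mu\big(S_\mu^2+(S_\mu')^2\big).
\]
By \eqref{subg} and the Cauchy--Schwarz inequality,
$\E\exp\{\frac14\sum_{k\le n}x_k\}\le2^{p/2}$. As $x_k\ge z_k-1$, it follows that
\begin{equation}\label{largeq}
P_{N,n}(q,q')\le2^{p/2}e^{-n(q-1)/4}.
\end{equation}

Next, there is $\eta\in(0,\delta)$ such that for all large $N$
\begin{equation}\label{unif}
|\Omega_n|\,P_{N,n}(q,-q-\eta)\le e^{-\eta N}
\qquad\text{whenever }(\delta-\eta)N\le n\le\delta N,\quad q\ge-\eta .
\end{equation}
Otherwise \eqref{unif} would fail along a sequence with $N\to\infty$,
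$\eta_N\to0$, $n/N\to\delta$ and $q_N\to q\in[0,\infty]$. For finite $q$ this
contradicts Theorem \ref{thm:1} and \eqref{cond}. For $q=\infty$ it contradicts
\eqref{largeq}.

Every field belongs to $N^{-1}\mathbb Z\cap[-p-1,p+1]$, a set of polynomial
size. Take a union bound in \eqref{unif} over $n$ and over $q\ge-\eta$ in this
set. Hoeffding's inequality also gives
$\Prob\{\max_{j\ne k}|J_{jk}|>\eta/2\}\le N^2e^{-\eta^2N^2/(8(p+1))}$. So,
outside an event of probability $e^{-CN}$, none of these field events occurs
for any configuration, and $|J_{jk}|\le\eta/2$ for all $j\ne k$. We work
outside this event.

Let $E_n=\min_{\Omega_n}\cH$, with $n$ as in \eqref{unif}, and let $\sigma$
attain the minimum. Among the sites where $\sigma$ differs from $\tilde\xi^1$,
let $k$ have the smallest field, and put $q=z_k$. If $\sigma$ agrees with
$\tilde\xi^1$ at $j$, reversing both $\sigma_k$ and $\sigma_j$ keeps the
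configuration in $\Omega_n$. Therefore
\[
2z_k+2z_j-4J_{jk}\sigma_j\sigma_k\ge0,\qquad\text{and so}\qquad z_j\ge-q-\eta .
\]
We have excluded this situation for $q\ge-\eta$, so $q<-\eta$. Reversing
$\sigma_k$ alone now gives $E_{n-1}<E_n-2\eta$. Sum over the integers $n$ in
$[(\delta-\eta)N,\delta N]$, of which there are at least $\eta N-1$. For large
$N$ this yields $n_0<[\delta N]$ with
$E_{[\delta N]}-E_{n_0}>2\eta(\eta N-1)>\eta^2N$. Take $\varepsilon=\eta$.
\end{proof}

\section{Auxiliary Results}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
Let $Q$ be the law of $(\xi_1,\dots,\xi_N)$ with density proportional to
$\prod_kw_k(m\cdot\xi_k)$. We must show that
$Q\{M=m\}\le e^{o(N)}(2/(\pi N))^{p/2}$.

Let $m_\mu$ be a small coordinate, and condition on all $\xi_k^\nu$ with
$\nu\ne\mu$. The density is a product over $k$, so
$\xi_1^\mu,\dots,\xi_N^\mu$ are conditionally independent. Reversing
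$\xi_k^\mu$ changes $\log w_k(m\cdot\xi_k)$ by at most $2L|m_\mu|$. Hence its
conditional mean $r_k$ satisfies
$|r_k|\le\tanh(L|m_\mu|)\le\beta:=LN^{-1/4}$, and its characteristic function
satisfies
\[
|\cos\zeta+ir_k\sin\zeta|\le\exp\{-\tfrac12(1-\beta^2)\sin^2\zeta\}.
\]
Since $\sum_k\xi_k^\mu-Nm_\mu$ is an even integer, one-dimensional Fourier
inversion bounds the conditional probability of $\{M_\mu=m_\mu\}$ by
\[
\rho_N=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-N(1-\beta^2)(\sin^2\zeta)/2}\,d\zeta
=(1+o(1))\sqrt{\frac2{\pi N}}.
\]
The asymptotic formula follows by scaling $\zeta$ by $N^{-1/2}$ and using
dominated convergence.

The events $\{M_\nu=m_\nu\}$ with $\nu\ne\mu$ are determined by the variables on
which we conditioned. We may therefore remove the conditions $M_\mu=m_\mu$ at
the small coordinates one after another, gaining a factor $\rho_N$ each time.
For large $N$ this gives
\[
Q\{M=m\}\le\rho_N^{\,p-B^2\sqrt N}=e^{o(N)}\Big(\frac2{\pi N}\Big)^{p/2}.\qedhere
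\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Replace each large coordinate of $m$ by $0$ if $N$ is even and by $1/N$ if $N$
is odd. The result is a point of $\Lambda$ of norm at most $u+\sqrt p/N$. Each
such point comes from at most $(1+p(N+1))^{B^2\sqrt N}=e^{o(N)}$ vectors $m$.
The open cubes of side $2/N$ centred at these points are disjoint and lie in
the ball of radius $u+2\sqrt p/N$. The unit ball of $\mathbb R^p$ has volume at
most $(2\pi e/p)^{p/2}$. Hence
\[
\cN(u)\le e^{o(N)}\Big(\frac N2\Big)^p\Big(\frac{2\pi e}p\Big)^{p/2}
\Big(u+\frac{2\sqrt p}N\Big)^p,
\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:num}]
Here $s=0.986$, $a_1=\alpha+s+q$ and $a_2=\alpha-s-q$. For fixed $U$ and $b$,
the terms of $\cG$ that contain $\alpha$ are
\[
\alpha\log U-\frac\alpha2\log\alpha+\frac\alpha2-\alpha\bar b .
\]
This expression increases on $0<\alpha\le\alpha_*:=U^2e^{-2\bar b}$. Its maximum
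over all $\alpha>0$ is $\alpha_*/2\le\frac12U^2(1-2\bar b+2\bar b^2)$. So, if
$\delta_1b_1\ge\delta_2b_2$, then for all $\alpha>0$ and $q\ge0$
\begin{equation}\label{alla}
\cG(U,b)\le\sum_i\delta_i\kappa(b_iU)-s(\delta_1b_1-\delta_2b_2)+\frac12\bar b^2U^2 .
\end{equation}

Take $y_1=2.5$ and $y_2=-2.6$ in \eqref{test}. We use the tabulated values
$H(2.5)=0.006209665$ and $H(2.6)=0.004661188$ \cite[Table 26.1]{AS}. They give,
with errors below $10^{-6}$ in the first line and below $10^{-7}$ in the others,
\[
\begin{array}{ll}
A(y_1)=2.822745, &\qquad \log H(y_1)=-5.081648,\\
A(y_2)=0.0136466, &\qquad \log H(y_2)=-0.0046721,\\
c=0.0333103, &\qquad d=0.0061212,\\
C^*=0.0417084, &\qquad K+C^*=0.0156627 .
\end{array}
\]
Note that $d>0$, that is, $c_1>c_2$. Condition \eqref{adm} holds at $U=0.275$,
where its left side is below $0.0732$ and its right side is $0.075625$. Hence
the test vector \eqref{test} is admissible for all $U\ge0.275$. We distinguish
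three ranges of $U$.

(1) $U\le0.275$. Take $b=(10,0)$, for which $D(b)=0.08245>0$. By \eqref{alla}
and $\kappa(u)\le u^2/2$,
\[
\cG+C^*\le C^*+0.35245\,U^2-0.06902<-6\cdot10^{-4}.
\]

(2) $0.275\le U\le0.37$. Take the test vector \eqref{test}. By \eqref{alla},
\[
\cG+C^*\le K+C^*-\frac d{0.37}+\frac{c^2}2<-3\cdot10^{-4}.
\]

(3) $U\ge0.37$. Take the same test vector. Now
$\alpha_*=U^2e^{-2c/U}>0.114$, so $\cG$ is largest at $\alpha=0.113$ and $q=0$.
There it equals the function $g$ of \eqref{g}, and $g''\le-1$. Evaluating
term by term at $U=0.39$,
\begin{align*}
g(0.39)+C^*&\approx0.0156627-0.0253469-0.0636138+0.0167890+0.0565=-0.0000090,\\
g'(0.39)&\approx0.064992-0.356690+0.289744=-0.001954 .
\end{align*}
The total errors are below $10^{-6}$ and $10^{-5}$, respectively. Therefore
\[
g(U)+C^*\le g(0.39)+C^*+\tfrac12g'(0.39)^2
<-8\cdot10^{-6}+2\cdot10^{-6}=-6\cdot10^{-6}.
\]

Thus for every $U>0$ some admissible $b$ gives $\cG(U,b)+C^*<-6\cdot10^{-6}$.
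\end{proof}

\end{document}
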